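\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\kJ}{\mathcal{J}}
\newcommand{\kB}{\mathcal{B}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Diffusive limits of excited random walks]{A classification of the diffusive limits of excited random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study excited random walks on $\Z$ whose cookies depend on the scaling parameter. Assuming only that the cookies stay away from $\pm1$ and have locally bounded partial sums, we give necessary and sufficient conditions for tightness and for convergence under diffusive scaling, and we determine all the possible limits. The theorem of Raimond and Schapira on convergence to excited Brownian motion follows, with no regularity assumption, and so does Dolgopyat's theorem on perturbed Brownian motion. There are also new limits, whose local time vanishes on a subset of positive measure of the range. The proof goes through joint Ray--Knight theorems. Its main tool is an explicit approximate solution of the Poisson equation for the Markov chains describing the local times, valid at all scales and for arbitrarily rough cookies.
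\end{abstract}

\maketitle

\section{Introduction}
\subsection{General overview}
The scaling limit of a process which interacts with its own past is often hard to guess. Excited random walks on $\Z$ are among the few models for which a detailed picture is within reach. They were introduced by Benjamini and Wilson \cite{BW}, and in the form used here by Zerner \cite{Z}; see \cite{KZ2} for a survey. One is given a sequence of \emph{cookies} $\eps=(\eps_i,i\ge1)$ in $(-1,1)$. The walk $X_\eps$ starts from $0$. At its $i$-th visit to any site it jumps to the right with probability $(1+\eps_i)/2$, and otherwise to the left.

Two kinds of diffusive limits are known. When the cookies are fixed, nonnegative and of sum $\alpha<1$, Dolgopyat \cite{D} obtained the perturbed Brownian motion
\begin{equation}\label{pbm}
Y_t=B_t+\alpha\Big(\sup_{s\le t}Y_s-\inf_{s\le t}Y_s\Big).
\end{equation}
Limits of the same type were then found for cookies of both signs \cite{DK}, for periodic cookies \cite{KP1} and for Markovian ones \cite{KMP}. On the other hand, when $\eps_i=\varphi(i/n)/n$ with $\varphi$ bounded and Lipschitz, Raimond and Schapira \cite{RS} proved that $X_\eps([n^2t])/n$ converges to the excited Brownian motion of Norris, Rogers and Williams \cite{NRW},
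\begin{equation}\label{ebm}
dY_t=dB_t+\varphi(L_t^{Y_t})\,dt,
\end{equation}
where $L$ is the local time of $Y$. Pilipenko \cite{P} extended this to continuous $\varphi$, which may also depend on time, on space and on an ergodic noise. His method is tied to limits which are absolutely continuous with respect to the Wiener measure.

These results give sufficient conditions, each for cookies of a special form. Here we let the cookies depend on $n$ in an arbitrary way, subject to a boundedness condition, and we decide exactly when the rescaled walks are tight, when they converge, and what the limits are. As in the main theorem of \cite{RS}, the cookies are deterministic and the same at all sites.

Several of our tools are borrowed. The Markov chains of edge local times go back to \cite{KKS}, and were brought to excited walks in \cite{BS,KZ1}. Passing from them to Ray--Knight theorems is T\'oth's method \cite{T}, also followed in \cite{RS}. Lyapunov functions were applied to these chains in \cite{KOS}. The idea of recovering a process from the order and the areas defined by coalescing local time curves is due to T\'oth and Werner \cite{TW}. It was turned into a method for proving limit theorems by Kosygina and Peterson \cite{KP2} and by Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP}; see also \cite{Y}. The general theorem of \cite{KMMP} concerns one recurrent walk whose limiting curves are powers of squared Bessel processes. It does not cover our setting, and we shall argue directly.

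\subsection{Description of the results}
To a sequence of cookies we associate
$$D_k=\sum_{i\le k}\eps_i,\qquad A_k=\sum_{i\le k}(1-\eps_i^2),\qquad \rho_k^\pm=\exp\Big(\sum_{i\le k}\frac{\eps_i^2/2\mp D_i}{A_i}\Big),$$
and
\begin{equation}\label{defG}
G^\pm(M)=\frac12\sum_{1\le i\le k\le M}\frac{\rho_i^\pm}{A_k\,\rho_k^\pm}.
\end{equation}
Let $\xi_1,\xi_2,\dots$ be independent signs with $\E\xi_i=\eps_i$. Let $I^+$ be the Markov chain on $\{1,2,\dots\}$ which jumps from $k$ to one plus the number of $-1$'s preceding the $k$-th $+1$. Define $I^-$ by exchanging the two signs. We write $\Theta^\pm(M)$ for the mean time that $I^\pm$ needs to go from $1$ to $[M/2,\infty)$. It is given by a finite linear system involving only the first $M$ cookies.

Now let $\eps(n)$, $n\ge1$, be sequences of cookies, and mark with an index $n$ the quantities attached to $\eps(n)$. Set
$$X^{(n)}(t)=\frac{X_{\eps(n)}([n^2t])}n,\quad h_n(\ell)=D_{n,[n\ell]},\quad a_n(\ell)=\frac{A_{n,[n\ell]}}n,\quad \theta_n^\pm=\frac{\Theta_n^\pm(n)}n.$$
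Convergence of processes is meant in the Skorokhod space. Our standing hypothesis is that for every $R>0$,
\begin{equation}\tag{H}
\limsup_{n\to\infty}\max_{k\le Rn}|\eps_k(n)|<1\qquad\text{and}\qquad\limsup_{n\to\infty}\max_{k\le Rn}|D_{n,k}|<\infty .
\end{equation}
No sign, regularity or recurrence is assumed.

\begin{theo}\label{tight}
Assume {\rm(H)}. The sequence $(X^{(n)})$ is tight if and only if, for both signs,
\begin{equation}\tag{T}
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\,G_n^\pm(\delta n)=0 .
\end{equation}
\end{theo}

The limits are indexed by quadruples $\pi=(a,h,\kappa^+,\kappa^-)$. Here $a$ is a $1$-Lipschitz function on $[0,\infty)$ with $a(0)=0$, whose derivative is bounded away from $0$ on bounded sets; $h\in L^\infty_{\rm loc}[0,\infty)$; and $\kappa^\pm\ge0$. Set
$$\rho^\pm(\ell)=\exp\int_1^\ell\frac{1-a'\mp2h}{2a},\qquad \mu^\pm=\rho^\pm(\ell)\,d\ell+\kappa^\pm\delta_0,\qquad g^\pm(\ell)=\int_0^\ell\frac{\mu^\pm[0,y]}{2a(y)\rho^\pm(y)}\,dy.$$
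We call $\pi$ \emph{admissible} if $g^+(1)$ and $g^-(1)$ are finite.

\begin{theo}\label{main}
Assume {\rm(H)}. Then $X^{(n)}$ converges in law if and only if {\rm(T)} holds and
\begin{equation}\tag{C}
a_n(\ell),\quad\int_0^\ell h_n,\quad\theta_n^+,\quad\theta_n^-\qquad\text{converge, for every }\ell>0 .
\end{equation}
The limits in {\rm(C)} are then $a(\ell)$, $\int_0^\ell h$, $g^+(1)$, $g^-(1)$ for a unique admissible $\pi$. The limiting process $Y^\pi$ is continuous, its law depends only on $\pi$, and different $\pi$ give different laws. Every admissible $\pi$ occurs.
\end{theo}

Let us describe $Y^\pi$. Let $V^\pm$ be the diffusion on $[0,\infty)$ with scale measure $d\ell/(a\rho^\pm)$ and speed measure $\mu^\pm/2$, not killed at $0$, and equal to $+\infty$ after a possible explosion. Away from $0$ it solves
$$dV_x=2\sqrt{a(V_x)}\,dB_x+(1+a'\mp2h)(V_x)\,dx,$$
and it is sticky at $0$ when $\kappa^\pm>0$. From each point $(x,\ell)$ of the upper half-plane, a copy of $V^{{\rm sgn}(x)}$ runs toward the vertical axis. These curves coalesce and define an order on the half-plane. The process $Y^\pi$ is the abscissa of a point which sweeps the half-plane in this order, covering unit area in unit time (Section~\ref{secmain}).

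The next result makes the conditions on $\theta_n^\pm$ explicit in the main cases.

\begin{prop}\label{explicit}
Assume {\rm(H)} and {\rm(T)}.
\begin{enumerate}
\item[(i)] If $\eps_i(n)\to0$ for each $i$, then $\theta_n^\pm-G_n^\pm(n)/n\to0$.
\item[(ii)] If {\rm(C)} holds, then $\kappa^\pm=0$ if and only if
\begin{equation}\label{ui}
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\sum_{k\le\delta n}\frac{\rho^\pm_{n,k}}{\rho^\pm_{n,n}}=0 .
\end{equation}
\end{enumerate}
\end{prop}

When $a(\ell)=\ell$, as is the case for small or summable cookies, the limit solves an equation which contains both \eqref{pbm} and \eqref{ebm}.

\begin{prop}\label{equation}
Let $\pi$ be admissible with $a(\ell)=\ell$, and let $Y=Y^\pi$. There is a Brownian motion $B$, in a filtration to which $Y$ is adapted, such that a.s., for almost every $t$, the path $Y|_{[0,t]}$ has a continuous occupation density $L_t$ and
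\begin{equation}\label{eq}
Y_t=B_t+\int_{\{L_t>0\}}h(L_t^x)\,dx+\int_0^{Y_t}1_{\{L_t^x=0\}}\,dx .
\end{equation}
If $\kappa^+=\kappa^-=0$, then $L_t>0$ almost everywhere on $Y([0,t])$, and the last term vanishes. Otherwise this positivity fails with positive probability.
\end{prop}

Take for instance $a(\ell)=\ell$ and $h\equiv\alpha\in(0,1)$. Then $\kappa^-=0$, but every $\kappa^+\ge0$ is admissible. The value $\kappa^+=0$ gives \eqref{pbm}. The other values give sticky variants of it, which to our knowledge are new. In particular, tightness and the convergence of $a_n$ and $h_n$ do not imply the convergence of the walks.

We now specialize to the scaling of \cite{RS}, and to nonnegative cookies.

\begin{cor}\label{cor1}
{\rm(i)} Suppose that $\sup_{i,n}n|\eps_i(n)|<\infty$. Then $X^{(n)}$ converges if and only if the functions $\ell\mapsto n\eps_{\lceil n\ell\rceil}(n)$ have a weak-$*$ limit $\varphi$ in $L^\infty$. The limit of $X^{(n)}$ is then \eqref{ebm}.

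{\rm(ii)} Let $\varphi\in L^1_{\rm loc}[0,\infty)$, $h(\ell)=\int_0^\ell\varphi$, and let $\eps_i(n)$ be $h(\frac in)-h(\frac{i-1}n)$, clipped to $[-\frac12,\frac12]$. Then $X^{(n)}$ converges to a solution of $Y_t=B_t+\int h(L_t^x)\,dx$.
\end{cor}

\begin{cor}\label{cor2}
Assume {\rm(H)} and $\eps_i(n)\ge0$. Then $X^{(n)}$ converges if and only if the measures $\sum_i\eps_i(n)\delta_{i/n}$ converge vaguely on $[0,\infty)$ to a measure $\lambda$ with $\lambda(\{0\})<1$. The limit satisfies, for almost every $t$,
$$Y_t=B_t+\lambda(\{0\})\Big(\sup_{s\le t}Y_s-\inf_{s\le t}Y_s\Big)+\int\lambda\big((0,L_t^x]\big)\,dx .$$
\end{cor}

The bound on the partial sums cannot simply be deleted from Theorem~\ref{main} (Remark~\ref{remH}), and we do not classify the limits when it fails.

Section~\ref{secest} contains the estimates on the auxiliary chains. In Section~\ref{secconv} we prove their convergence and Proposition~\ref{explicit}. Theorems~\ref{tight} and~\ref{main} are proved in Sections~\ref{sectight} and~\ref{secmain}, and the remaining statements in Section~\ref{seccor}.

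\section{Estimates for the auxiliary Markov chains}\label{secest}
Let $\kE_K$ be the set of sequences such that $|\eps_i|\le1-1/K$ and $|D_i|\le K$ for all $i$. In this section $\eps\in\kE_K$. Unless otherwise stated, the positive constants $c$, $C$, and those implicit in $\kO$ and $\asymp$, depend only on $K$.

\subsection{One step of the chains}
Let $S_k=\xi_1+\dots+\xi_k$ and let $N(m)$ be the index of the $m$-th $-1$, with $N(0)=0$. Then $Q(m)=N(m)-m$ counts the $+1$'s preceding it. For $\iota\in\{0,1\}$ we consider the chain $Z$ which, using fresh signs at each step, jumps according to
\begin{equation}\label{chain}
m\longmapsto\iota+Q(m)=m+\Delta_m,\qquad \Delta_m=\iota+S_{N(m)} .
\end{equation}
For $\iota=1$ this is $I^-$, and it is $I^+$ if $\eps$ is replaced by $-\eps$. We call these the \emph{inward} chains, and those with $\iota=0$ the \emph{outward} chains. The map \eqref{chain} is nondecreasing, so copies driven by the same signs stay ordered. We refer to this as monotonicity.

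Let $P$ be the transition operator. For $m\ge1$ put $b(m)=\E\Delta_m$ and $v(m)=A_{2m}$. We set $b=0$ on $(-\infty,0]$, and interpolate $b$ and $v$ linearly. Note that $v(y)\asymp y$ for $y\ge1$.

\begin{lem}\label{onestep}
Let $1\le m\le m'$ and $d\ge1$.
\begin{enumerate}
\item[(i)] $\pp(|\Delta_m|>t)\le C\exp(-ct^2/(m+t))$ for all $t\ge0$.
\item[(ii)] $|b(m)|\le C$, $\ |b(m+1)-b(m)|\le Cm^{-1/2}$, and
$$\sum_{j\le m}b(j)=\frac12\sum_{i\le2m}\big(\iota+D_i-\eps_i^2/2\big)+\kO(\sqrt m).$$
\item[(iii)] ${\rm Cov}(\Delta_m,\Delta_{m'})=v(m)+\kO(\sqrt{m'})$.
\item[(iv)] $\Delta_m$ can be coupled with a standard normal variable $\kN$ in such a way that $\E|\Delta_m-\sqrt{v(m)}\,\kN|\le Cm^{1/4}$.
\item[(v)] Given $Q(m)$, the atoms of the law of $Q(m+d)$ have mass at most $\min(Cd^{-1/2},1-c)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $S_{N(m)}=N(m)-2m$ and $\{N(m)>k\}=\{S_k>k-2m\}$. So (i) follows from Hoeffding's inequality, and $\E|N(m)-2m|\le C\sqrt m$.

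The martingale $\bar S_k=S_k-D_k$ has bracket $A_k$, and $\Delta_m=\bar S_{N(m)}+\kO(1)$. Optional stopping gives $b(m)=\iota+\E D_{N(m)}$, which is bounded, and $\E[\bar S_{N(m)}\bar S_{N(m')}]=\E A_{N(m)}$, whence (iii). It also gives $\E(\bar S_{N(m)}-\bar S_{2m})^2\le C\sqrt m$. By the mean central limit theorem \cite{E}, the $L^1$ Wasserstein distance between a sum of independent centred variables $\zeta_i$ and the centred normal law of the same variance is at most a constant times $\sum\E|\zeta_i|^3/\sum\E\zeta_i^2$. Applied to $\bar S_{2m}$, this yields (iv).

The number of $-1$'s among $k$ consecutive signs has a unimodal law, with atoms of mass at most $C(k+1)^{-1/2}$. The event $Q(m+d)-Q(m)=k$ requires $d-1$ values $-1$ among the $k+d-1$ signs following $N(m)$, and then another $-1$. This proves (v). Next let $\Phi$ be the number of $-1$'s among the first $m-1$ signs. Then $N(m)$ is a function of $m-\Phi$ and $(\xi_i)_{i\ge m}$, and $N(m+1)$ is the same function of $m+1-\Phi$ and $(\xi_i)_{i\ge m}$. By unimodality their laws are within $Cm^{-1/2}$ in total variation, which bounds $|b(m+1)-b(m)|$. Finally,
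$$\sum_{j\le m}\E D_{N(j)}=\E\sum_{i\le N(m)}D_i1_{\{\xi_i=-1\}}=\frac12\sum_{i\le2m}D_i(1-\eps_i)+\kO(\sqrt m),$$
and $2\sum_{i\le k}D_i\eps_i=D_k^2+\sum_{i\le k}\eps_i^2$.
\end{proof}

\subsection{The Poisson equation}
The drift $b$ may oscillate on the scale $\sqrt m$ of a single jump, so a Taylor expansion of $Pf-f$ is not accurate enough. We correct it by a deconvolution. Let $q$ be the even Schwartz function with Fourier transform
$$\hat q(\omega)=\frac{\omega^2/2}{e^{\omega^2/2}-1}.$$
Note that $\int q=1$. For $y\ge1$ set
$$\tilde b(y)=\int b\big(y+u\sqrt{v(y)}\big)q(u)\,du,\qquad \kL f=\frac12vf''+\tilde bf',\qquad\Gamma(y)=\exp\int_1^y\frac{2\tilde b}{v}.$$
The function $\tilde b$ is bounded and continuous. Since $(\sqrt v)'(z)=\kO(z^{-1/2})$, the substitution $z\mapsto z+u\sqrt{v(z)}$ shows that $\int_1^y(\tilde b-b)=\kO(\sqrt y)$. Lemma~\ref{onestep}(ii) and an integration by parts then give, for $1\le y\le z$,
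\begin{equation}\label{Gamma}
\log\frac{\Gamma(z)}{\Gamma(y)}=\sum_{2y<i\le2z}\frac{\iota+D_i-\eps_i^2/2}{A_i}+\kO(y^{-1/2}).
\end{equation}
For the chain $I^\pm$ this reads
\begin{equation}\label{Gamma2}
\frac{\Gamma(z)}{\Gamma(y)}=\frac{A_{[2z]}\,\rho^\pm_{[2z]}}{A_{[2y]}\,\rho^\pm_{[2y]}}\;e^{\kO(y^{-1/2})} .
\end{equation}

Given $f$ on $[1,\infty)$, extended by $f(1)$ on the left, we put
$$f^\sharp(m)=f\big(m+b(m)\big).$$
Since $m+b(m)=\iota+\E Q(m)$, its increments for $m\ge1$ lie in $[c,C]$. In particular $f^\sharp$ is nondecreasing when $f$ is.

\begin{lem}\label{poisson}
Let $w$ be a positive function on $[1,\infty)$ with $|(\log w)'(y)|\le K'/y$. Let $f$ be a $C^2$ function such that $\psi=\kL f$ is $C^1$ and $|f'(y)|+|\psi(y)|+y|\psi'(y)|\le w(y)$. Then for all $m\ge1$,
$$|Pf^\sharp(m)-f^\sharp(m)-\psi(m)|\le C\,w(m)\,m^{-1/5},$$
where $C$ depends only on $K$ and $K'$.
\end{lem}

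\begin{proof}
We may assume that $m$ is large and $w(m)=1$. On $[m/2,2m]$ we have $f'=\kO(1)$ and $f''=\kO(1/m)$. Let $J=[m-m^{11/20},m+m^{11/20}]$. As $w$ grows polynomially, Lemma~\ref{onestep}(i) makes the jumps out of $J$ negligible. For the same reason we may replace $f$ outside $[m/2,2m]$ by its affine $C^1$ extension.

For integers $j\in J$ we have $f^\sharp(j)=f(j)+f'(m)b(j)+\kO(m^{-9/20})$. Write $f(m+z)=f(m)+f'(m)z+r(z)$ and $\Psi(z)=r(z)+f'(m)b(m+z)$. Then
$$Pf^\sharp(m)-f^\sharp(m)=\E\Psi(\Delta_m)+\kO(m^{-9/20}).$$
The Lipschitz constant of $\Psi$ on $J-m$ is $\kO(m^{-9/20})$. With $\sigma=\sqrt{v(m)}$, Lemma~\ref{onestep}(iv) therefore gives
\begin{equation}\label{gauss}
Pf^\sharp(m)-f^\sharp(m)=\E r(\sigma\kN)+f'(m)\,\E b(m+\sigma\kN)+\kO(m^{-1/5}).
\end{equation}
By Taylor's formula,
$$\E r(\sigma\kN)=\frac{\sigma^2}2\int f''(m+\sigma u)\chi(u)\,du,\qquad\chi(u)=2\E(\kN-|u|)_+ .$$
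Here $\chi$ is a probability density with Fourier transform $(1-e^{-\omega^2/2})/(\omega^2/2)$. Hence $\chi*q$ is the standard normal density. For $y\in J$ we have $|\sqrt{v(y)}-\sigma|\le Cm^{1/20}$, so the equation $\kL f=\psi$ and Lemma~\ref{onestep}(ii) give
$$\frac{\sigma^2}2f''(y)=\psi(m)-f'(m)\int b(y+\sigma u)q(u)\,du+\kO(m^{-9/20}).$$
Integrating against $\chi$, we get $\E r(\sigma\kN)=\psi(m)-f'(m)\E b(m+\sigma\kN)+\kO(m^{-9/20})$. It remains to insert this in \eqref{gauss}.
\end{proof}

\subsection{Exit times}
Fix one of the inward chains and drop the superscript $\pm$. Since $\rho_i\asymp\rho_k$ for $k/2\le i\le k$, we have for $M\ge1$
\begin{equation}\label{doubling}
G(M)\ge cM\qquad\text{and}\qquad G(2M)\le CG(M).
\end{equation}
Let $G_{[j]}(M)$ be the part of the sum \eqref{defG} where $i\le j$.

\begin{lem}\label{exit}
For $M\ge3$ we have $\Theta(M)\asymp G(M)$. Moreover, for $1\le j\le M$,
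$$|\Theta(M)-G(M)|\le Cj^{-1/6}G(M)+CG_{[j]}(M).$$
\end{lem}

\begin{proof}
We may assume that $M$ is large. For $\zeta\in\{1,-1\}$ define $f_\zeta$ and $s$, vanishing at $1$, by
$$\Gamma_\zeta(y)=\exp\int_1^y\frac{2(\tilde b(z)-\zeta z^{-1/6})}{v(z)}\,dz,$$
$$f_\zeta'(y)=\frac1{\Gamma_\zeta(y)}\int_1^y\frac{2(1+\zeta z^{-1/6})\Gamma_\zeta(z)}{v(z)}\,dz,\qquad s'=\frac1{\Gamma_1}.$$
Then $\kL f_\zeta=1+\zeta y^{-1/6}(1+f_\zeta')$ and $\kL s=y^{-1/6}s'$. Lemma~\ref{poisson} applies with $w=C(1+f'_\zeta)$ and with $w=Cs'$. Since $1/6<1/5$, there is $m_0=m_0(K)$ such that on $[m_0,\infty)$,
$$Pf_1^\sharp-f_1^\sharp\ge1,\qquad Pf_{-1}^\sharp-f_{-1}^\sharp\le1,\qquad Ps^\sharp\ge s^\sharp .$$
Below $m_0$ the first two left-hand sides are $\kO(1)$.

Start $Z$ from $1$ and let $\tau$ be the hitting time of $[M/2,\infty)$. Its mean $\Theta=\Theta(M)$ is finite by ellipticity. Let $\nu\ge1$ be the mean number of visits to $[1,m_0]$ before $\tau$. By optional stopping,
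\begin{equation}\label{stop}
\E f_{-1}^\sharp(Z_\tau)-C\nu\le\Theta\le\E f_1^\sharp(Z_\tau)+C\nu .
\end{equation}
The function $F=(s^\sharp-s^\sharp(m_0))_+$ satisfies $PF-F\ge c\,1_{[1,m_0]}$, by Jensen's inequality above $m_0$ and by ellipticity elsewhere. Hence $\nu\le C\,\E s^\sharp(Z_\tau)$.

To control the overshoot, we sum over the $\tau$ steps the contribution of a jump larger than $M^{2/3}/2$. By Lemma~\ref{onestep}(i) and polynomial growth,
$$\E f^\sharp(Z_\tau)\le f(M/2+M^{2/3})+C\Theta/M\qquad\text{for }f\in\{f_1,s\}.$$
Also $f^\sharp_{-1}(Z_\tau)\ge f_{-1}(M/2-C)$. Since $f_\zeta'(y)\le Cf_\zeta(y)/y$ for large $y$, these shifts of the argument change $f_\zeta(M/2)$ only by a factor $1+\kO(M^{-1/3})$.

By \eqref{Gamma2}, for $z\le y$,
$$\frac{\Gamma_\zeta(z)}{v(z)\Gamma_\zeta(y)}=\frac{\rho_{[2z]}}{A_{[2y]}\,\rho_{[2y]}}\,e^{\kO(z^{-1/6})}.$$
Integrating over $1<z<y<M/2$, we find that $f_\zeta(M/2)\asymp G(M)$ and
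$$|f_\zeta(M/2)-G(M)|\le Cj^{-1/6}G(M)+CG_{[j]}(M).$$
Likewise $s(M)\le CG_{[1]}(M)$. Now \eqref{stop} gives $\Theta\le CG(M)$, and then the second claim. The bound $\Theta\ge cG(M)$ follows from the left side of \eqref{stop} and $\nu\le\Theta$.
\end{proof}

\subsection{Coalescence}
The only important feature of the exponent in the next lemma is that it exceeds $1/2$.

\begin{lem}\label{coal}
Let $0<r<R$ and $\eta,\delta>0$. Run two copies of \eqref{chain} with the same signs, from points of $[rn,Rn]$ at distance at most $\delta n$. For large $n$, the probability that they still differ after $[\eta n]$ steps is at most $C\delta^{6/11}$, where $C$ depends only on $K,r,R,\eta$.
\end{lem}

\begin{proof}
Let $Z\le Z'$ be the two copies. Take $f'=\Gamma(n)/\Gamma$, so that $\kL f=0$, and set $W_j=f^\sharp(Z_j')-f^\sharp(Z_j)\ge0$. On $[rn/4,4Rn]$ the function $f^\sharp$ is bi-Lipschitz uniformly in $n$, and $|Pf^\sharp-f^\sharp|\le Cn^{-1/5}$.

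Suppose that $Z_j<Z_j'$ both lie in $[rn/2,2Rn]$. Then $W_j\asymp Z'_j-Z_j\ge1$. Conditioning on $Z_{j+1}$ and using Lemma~\ref{onestep}(v), we see that $|W_{j+1}-W_j|\ge c\sqrt{W_j}$ with conditional probability at least $c$. Since $(1+x)^{3/4}\le1+\frac34x-c\min(x^2,|x|)$ for $x\ge-1$, we get for large $n$
$$\E\big[W_{j+1}^{3/4}\mid Z_j,Z_j'\big]\le W_j^{3/4}+(Cn^{-1/5}-c)W_j^{-1/4}\le W_j^{3/4}-\tfrac c2W_j^{-1/4}.$$

Let $\lambda=\delta^{3/11}$, which we may assume to be small. Let $\sigma$ be the first time at which $W=0$, or $W\ge\lambda n$, or one of the chains leaves $[rn/2,2Rn]$. Optional stopping gives
$$\pp(W_\sigma\ge\lambda n)\le C(\delta/\lambda)^{3/4},\qquad\pp(\sigma>\lambda n)\le\frac{C(\delta n)^{3/4}(\lambda n)^{1/4}}{\lambda n}=C(\delta/\lambda)^{3/4}.$$
The drift being bounded, Burkholder's inequality for fourth moments shows that a chain leaves $[rn/2,2Rn]$ within $\lambda n$ steps with probability at most $C\lambda^2$. All three bounds equal $C\delta^{6/11}$.
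\end{proof}

\section{Convergence of the chains and proof of Proposition \ref{explicit}}\label{secconv}
Assume (H) and let $R\ge1$ be an integer. To \emph{truncate at level $R$}, keep the first $Rn$ cookies of $\eps(n)$, continue with $j_0$ cookies equal to $-D_{n,Rn}/j_0$, and end with zeros. If $j_0$ is a large enough constant, the new sequences lie in some $\kE_K$ for large $n$. Truncation preserves (T), (C), \eqref{ui}, $\theta_n^\pm$ and $G_n^\pm(n)$. In the limit it replaces $(a',h)$ by $(1,0)$ above $R$.

By Lemma~\ref{exit} and \eqref{doubling}, (T) implies that $\theta_n^\pm$ is bounded. Thus, under (H) and (T), every subsequence has a further subsequence satisfying (C). All the arguments below are valid along subsequences.

In the rest of this section $\eps(n)\in\kE_K$, $a_n\to a$ and $\int_0^\ell h_n\to\int_0^\ell h$.

\subsection{Away from zero}
Set $\beta=2\iota-1+a'+2h$, with $-h$ in place of $h$ if the chain is built on $-\eps(n)$.

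\begin{lem}\label{semi}
Run copies $Z^1,\dots,Z^k$ of \eqref{chain} with the same signs. Their initial values may be random, independent of the signs, and are assumed tight after division by $n$. The processes $V_n^i(x)=2Z^i_{[nx]}/n$ and their drifts $\frac2n\sum_{j<[nx]}b(Z^i_j)$ are tight, with continuous limits. In any joint limit the drift of $V^i$ is the integral in
$$V_x^i=V_0^i+\kM_x^i+\int_0^x\beta(V^i_y)1_{\{V^i_y>0\}}\,dy,$$
where the $\kM^i$ are continuous local martingales in the joint filtration, with $d\langle \kM^i,\kM^j\rangle=4a(V^i\wedge V^j)\,dx$.
\end{lem}

\begin{proof}
The drift per step is bounded and $\E\Delta_m^4\le C(1+m^2)$. Tightness follows from Burkholder's inequality and Kolmogorov's criterion, and uses only $\eps(n)\in\kE_K$. The brackets are given by Lemma~\ref{onestep}(iii). The limiting drift of $V=V^i$ has the form $\int_0^x\gamma_y\,dy$ with $\gamma$ bounded, and we must identify $\gamma$.

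Take $f_n'=\Gamma(n/2)/\Gamma$ with $f_n(n/2)=0$. By \eqref{Gamma}, $\frac2nf_n(n\ell/2)$ converges in $C^1_{\rm loc}(0,\infty)$ to a function $s$ with $s'(\ell)=\exp(-\int_1^\ell\beta/(2a))$. While $V_n$ lies in a compact subset of $(0,\infty)$, one step of $\frac2nf_n^\sharp(Z)$ has mean $\kO(n^{-6/5})$ by Lemma~\ref{poisson}, second moment $\frac4n(as'^2)(V_n)+o(1/n)$, and third absolute moment $\kO(n^{-3/2})$. Hence, for smooth $\Phi$ with compact support in $s((0,\infty))$,
$$\Phi(s(V_x))-2\int_0^x\Phi''(s(V_y))\,(as'^2)(V_y)\,dy$$
is a martingale. It\^o's formula applies to $\Phi\circ s$, whose derivative is Lipschitz. Comparing the two, we get $\gamma=\beta(V)$ a.e.\ on $\{V>0\}$.

Finally $a(\ell)\le\ell$, so $\eta^{-1}\int_0^x1_{\{0<V\le\eta\}}d\langle V\rangle\to0$ as $\eta\to0$. The semimartingale local time of $V$ at $0$ thus vanishes, and Tanaka's formula gives $\gamma=0$ a.e.\ on $\{V=0\}$.
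\end{proof}

\subsection{The boundary condition and the joint law}
Fix a sign and drop it from the notation. Suppose that $g(1)<\infty$. For continuous $\phi$ let
$$\kJ\phi(\ell)=\int_0^\ell\frac1{2a(y)\rho(y)}\Big(\int_{[0,y]}\phi\,d\mu\Big)dy .$$
The diffusion $V$ is the unique solution of the following martingale problem:
\begin{equation}\label{mp}
\kJ\phi(V_x)-\int_0^x\phi(V_y)\,dy\quad\text{is a local martingale for every continuous }\phi .
\end{equation}
Indeed, for $\lambda,R>0$, the Volterra equation $f=f(0)+\kJ(\lambda f-\phi)$ has a solution with $f(R)=0$. By \eqref{mp}, this $f$ is the resolvent at $\phi$ of the process killed at $R$. Uniqueness and the strong Markov property follow as in \cite[Section 4.4]{EK}.

We record two facts. First, $g(\ell)$ is the mean time for $V$ to go from $0$ to $\ell$. As $g(0+)=0$, $V$ does not vanish identically on any initial interval. Second, for $x>0$ the law of $V_x$ on $[0,\infty)$ has a positive density with respect to $\mu$ \cite[Section 4.11]{IM}.

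\begin{prop}\label{lines}
Assume in addition {\rm(T)}, and that $\theta_n\to\theta$. There is a unique $\kappa\ge0$ with $g(1)=\theta$, and $\Theta_n(n\ell)/n\to g(\ell)$ for $\ell\le1$. Moreover, finitely many rescaled inward chains, driven by the same signs and started from converging points, converge jointly. Each limit is a copy of $V$, and their joint law depends only on $(a,h,\kappa)$ and on the starting points.
\end{prop}

\begin{proof}
\textit{The constant $\kappa$.} Let $nu_n(\ell)$ be the mean hitting time of $[n/2,\infty)$ from $\lceil n\ell/2\rceil\vee1$. By monotonicity and the strong Markov property, $u_n$ is nonincreasing and
$$0\le u_n(0)-u_n(\ell)\le\Theta_n(n\ell)/n\qquad\text{for }\ell\le1 .$$
Along a subsequence, $u_n$ converges pointwise to some $u$. We have $u(0)=\theta$, and $u$ is continuous at $0$ by (T) and Lemma~\ref{exit}.

Let $\delta<\ell<1$, with $\delta>0$ a continuity point of $u$. Until the exit time $\sigma$ from $(\delta,1)$, the rescaled chain converges to the nondegenerate diffusion of Lemma~\ref{semi}. The rescaled exit times have uniform exponential tails, because $u_n$ is bounded. Hence $u(\ell)=\E_\ell\sigma+\pp_\ell(V_\sigma=\delta)u(\delta)$. It follows that $u(1-)=0$ and that $(2a\rho u')'=-\rho$ on $(0,1)$. Since $u'\le0$, the function $\rho$ is integrable at $0$, and $-2a\rho u'=\kappa+\int_0^\cdot\rho$ for some $\kappa\ge0$.

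Thus $u=g(1)-g$ on $[0,1]$ and $g(1)=\theta$. This equation determines $\kappa$, so the whole sequence $u_n$ converges. The convergence is uniform, since $u_n$ is monotone and $u$ is continuous. The strong Markov property at level $\ell$ now gives $\Theta_n(n\ell)/n\to g(\ell)$.

\smallskip\noindent\textit{One chain.} Consider a joint limit $(V^1,\dots,V^k)$. From any time until the next visit to $[1,\infty)$, $u_n(V_n^i(x))+[nx]/n$ is a martingale. In the limit the same holds for $g(V^i_x)-x$. If $\phi$ is constant on $[0,\delta]$, $\delta<1$, then $\kJ\phi=\phi(0)g$ there, while away from $0$ we can use Lemma~\ref{semi} and It\^o's formula. Patching along the successive passages at $\delta/2$ and $\delta$ gives \eqref{mp} for such $\phi$. The general case follows by uniform approximation. So each $V^i$ is a copy of $V$, strongly Markov in the joint filtration.

\smallskip\noindent\textit{Several chains.} We may assume $V^1\le\dots\le V^k$. When two coordinates meet, their futures are ordered and have the same conditional law, so they coincide. By induction on $k$, it is then enough to prove uniqueness in law up to the first meeting, for distinct starting points.

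The martingales $\kM^1,\kM^2-\kM^1,\dots,\kM^k-\kM^{k-1}$ are orthogonal. Hence, until the first meeting, for $j\ge2$,
\begin{equation}\label{gaps}
d(V^j-V^{j-1})=2\sqrt{a(V^j)-a(V^{j-1})}\,dB^j+\gamma_j(V^1,\dots,V^k)\,dx .
\end{equation}
Here the $\gamma_j$ are given bounded functions, and $B=(B^2,\dots,B^k)$ is a Brownian motion orthogonal to $\kM^1$, continued independently after the meeting. It is also orthogonal to the martingales \eqref{mp} of $V^1$. Indeed these are integrals against $\kM^1$ on $\{V^1>0\}$, and their brackets do not charge $\{V^1=0\}$, where the semimartingale $\kJ\phi(V^1)$ vanishes.

Stop when a gap falls below $\eta$ or $V^k$ exceeds $1/\eta$. A Girsanov transformation of $B$ removes the $\gamma_j$ and leaves \eqref{mp} unchanged for $V^1$. Under the new measure $V^1$ and $B$ are independent. To see this, tilt further by the exponential martingale of a deterministic integral against $B$: this again preserves \eqref{mp}, hence the law of $V^1$. The coefficients of \eqref{gaps} are now Lipschitz. So the stopped gaps, and the Girsanov density, are fixed measurable functions of $(V^1,B)$. This determines the stopped law, and we let $\eta\to0$.
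\end{proof}

By the Markov property at the starting times, Proposition~\ref{lines} extends to chains started at different times.

\begin{lem}\label{signs}
For any admissible $\pi$ we have $\kappa^+\kappa^-=0$, and at least one of $V^+$, $V^-$ does not explode.
\end{lem}

\begin{proof}
We have $\rho^+\rho^-(\ell)=\exp\int_1^\ell(1-a')/a$, which is at most $1$ for $\ell\le1$. Hence $1/(a\rho^+)+1/(a\rho^-)\ge2/a$ is not integrable at $0$, and this proves the first claim. By the inequality of arithmetic and geometric means,
$$g^+(\infty)+g^-(\infty)\ge\int_1^\infty dy\int_y^\infty\exp\Big(-\int_y^z\frac1{2a}\Big)\frac{dz}{a(z)}=\int_1^\infty2\,dy=\infty .$$
The second claim follows from Feller's test.
\end{proof}

\subsection{Proof of Proposition \ref{explicit}}
We may truncate. Recall that $G_n(n)/n$ is bounded.

(i) For $j<j'$ fixed, $\rho_{n,i}\to1$ for all $i\le j'$. Hence $G_{n,[j]}(n)\le(j/j'+o(1))G_n(n)+C_{j'}$. Letting $n$ and then $j'$ tend to infinity, we get $G_{n,[j]}(n)=o(n)$ for each $j$. We conclude with Lemma~\ref{exit}.

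(ii) Let $\mu_n=\frac1n\sum_k(\rho_{n,k}/\rho_{n,n})\delta_{k/n}$. The ratio $\rho_{n,[n\ell]}/\rho_{n,n}$ converges to $\rho(\ell)$ locally uniformly on $(0,\infty)$, and $\mu_n[0,\frac12]\le CG_n(n)/n$. So every limit point of $\mu_n$ has the form $\rho\,d\ell+\bar\kappa\delta_0$, and \eqref{ui} says that $\bar\kappa$ is always $0$. Let $\bar g$ be defined like $g$, with $\bar\kappa$ in place of $\kappa$. By (T), $G_n(n\ell)/n\to\bar g(\ell)$ along the subsequence. Lemma~\ref{exit} and Proposition~\ref{lines} show that $g\asymp\bar g$ on $(0,1]$. If exactly one of $\kappa,\bar\kappa$ were zero, the ratio of these functions would tend to $0$ or $\infty$ as $\ell\to0$. \qed

\section{Proof of Theorem \ref{tight}}\label{sectight}
\subsection{The local times of the walk}
Attach to each site an independent copy of $(\xi_i)$, and let the walk use its $i$-th sign at the $i$-th visit. For $y\ge1$, let $U_t(y)$ be the number of steps from $y-1$ to $y$ up to time $t$, and let $T(y,k)=\min\{t:U_t(y)=k\}$. Let $Q_y(m)$ be the number of $+1$'s before the $m$-th $-1$ at $y$. Let $I_y(k)$ be one plus the number of $-1$'s before the $k$-th $+1$ at $y$. For $y\le z$ set
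$$Q_{y,z}=Q_{z-1}\circ\dots\circ Q_y,\qquad I_{y,z}=I_y\circ\dots\circ I_{z-1}.$$
By looking at the last departure from each site, we get
\begin{equation}\label{RK}
U_t(y)=I_{y,z}(U_t(z))\ \text{ if }X(t)\ge z,\qquad U_t(z)=Q_{y,z}(U_t(y))\ \text{ if }X(t)<y .
\end{equation}
Both $I_y(k)\le m$ and $Q_y(m)\ge k$ say that the $k$-th $+1$ precedes the $m$-th $-1$. Therefore
\begin{equation}\label{dual}
I_{y,z}(k)\le m\iff Q_{y,z}(m)\ge k\qquad(k\ge1,\ m\ge0).
\end{equation}
We use the mirror definitions on the negative half-line. The two halves are linked at the origin, where $U_t(1)-U_t(-1)$ is the sum of the signs used so far. For cookies in $\kE_K$, this sum is $o(n)$ in probability, uniformly over the first $\kO(n)$ signs.

For an integer $\Lambda$, let $\kT$ be the exit time from $(-\Lambda n,\Lambda n)$. When we study the walk up to such an exit time, we force it to step inward at the two endpoints. For cookies in $\kE_K$ this makes all the times $T(y,k)$ in the interval finite, and \eqref{RK} remains valid there. In particular
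\begin{equation}\label{top}
U_{\kT}(y)\le I_{y,\Lambda n}(1)\qquad\text{for }1\le y\le\Lambda n,
\end{equation}
with equality if the exit is on the right.

\subsection{Removing the truncation}
\begin{lem}\label{trunc}
Assume {\rm(H)}, {\rm(T)} and {\rm(C)}, and write $\pp^R$ for the law of the walk truncated at level $R$.
\begin{enumerate}
\item[(i)] For every $t$, $\ \lim_{\Lambda\to\infty}\sup_R\limsup_n\pp^R(\kT\le tn^2)=0$.
\item[(ii)] For every $\Lambda$, the probability under $\pp^R$ that some site is visited more than $Rn/2$ times before $\kT$ tends to $0$ when $n\to\infty$ and then $R\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If the exit is on the right, then $\kT\ge\sum_yI_{y,\Lambda n}(1)$. Cut this sum into $\Lambda$ blocks of length $n$. By monotonicity, each block contributes at least the area under the chain restarted from $1$ and killed on reaching $n/2$. These areas are independent. Divided by $n^2$, they converge to a positive variable whose law does not depend on $R$. The left side is treated in the same way.

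(ii) By Lemma~\ref{signs} we may assume that $V^+$ does not explode. Let $T=T(\Lambda n,1)\ge\kT$. On the positive side, $U_T$ is a chain $I^+$ started from $1$. By Proposition~\ref{lines}, it stays below $R_1n$ with high probability, where $R_1$ does not depend on the large level $R$. Then $U_T(-1)\le2R_1n$ with high probability. On the negative side, $U_T$ is the outward chain which jumps from $k$ to the number of $-1$'s before the $k$-th $+1$. It is dominated by a chain $I^+$, so it stays below $R_2n$ with high probability, where again $R_2$ does not depend on $R$. The number of visits to a site is at most one plus the sum of two values of $U_T$.
\end{proof}

The original and truncated walks can be coupled to coincide until some site has been visited $Rn$ times. By Lemma~\ref{trunc}, they coincide on $[0,tn^2]$ with probability tending to $1$ when $n\to\infty$ and then $R\to\infty$. Hence, under (H), (T) and (C), it suffices to prove tightness and convergence for cookies in $\kE_K$.

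\subsection{Sufficiency of (T)}
By passing to subsequences we may assume (C), and then that $\eps(n)\in\kE_K$. By Lemma~\ref{trunc}(i), it is enough to control the modulus of continuity up to time $\kT$. Fix $0<x_1<x_2\le\Lambda$, and put $y=[nx_1]$, $z=[nx_2]$. We claim that, with probability close to $1$ for small $\eta$ and large $n$,
\begin{equation}\label{cross}
s,t\le\kT,\quad X(s)<y,\quad X(t)\ge z\qquad\Longrightarrow\qquad|t-s|\ge\eta n^2 .
\end{equation}
Applied to a finite grid of intervals on both sides of the origin, this gives tightness, with continuous limits.

By \eqref{top} there is $R$ such that $U_{\kT}\le Rn$ everywhere, with high probability. Recall that $V^+$ does not vanish identically on an initial interval. So there are $r>0$ and a finite set $\mathcal W\subset(x_1,x_2)$ such that, with high probability, $I_{w,z}(1)\ge rn$ for some $w=[nx]$ with $x\in\mathcal W$. For this $w$ and for all $s,t$ as in \eqref{cross}, \eqref{RK} shows that $U_s(w)$ lies in the range of $Q_{y,w}$, that $U_t(w)$ lies in the range of $I_{w,z}$, and that $rn\le U_t(w)\le Rn$.

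For fixed $w$ these two ranges are independent, since they depend on disjoint sets of sites. Let $J=[k_1,k_2]\subset[rn/2,2Rn]$ be an integer interval of length at most $3\delta n$. By \eqref{dual}, if the first range meets $J$ then $I_{y,w}(k_1)\ne I_{y,w}(k_2+1)$. If the second one meets $J$ then $Q_{w,z}(k_1-1)\ne Q_{w,z}(k_2)$. By Lemma~\ref{coal}, both ranges meet $J$ with probability at most $C\delta^{12/11}$. There is a family of $\kO(1/\delta)$ such intervals such that any point of $[rn,Rn]$ lies, together with its $\delta n$-neighbourhood, in one of them. Summing over this family and over $\mathcal W$, we find that outside an event of probability $C\delta^{1/11}$,
$$|U_t(w)-U_s(w)|>\delta n .$$

There are then two consecutive positive multiples $k<k'\le Rn$ of $[\delta n/3]$ such that $T(w,k)$ and $T(w,k')$ both lie between $s$ and $t$. Hence
$$|t-s|\ge\sum_{j=1}^w\big(I_{j,w}(k')-I_{j,w}(k)\big).$$
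Divided by $n^2$, the right side converges to a positive variable, since the two limiting curves are continuous and start from different heights. Only boundedly many triples $(w,k,k')$ are involved, so \eqref{cross} follows.

\subsection{Necessity of (T)}
Suppose that (T) fails, say for the sign $+$. Along a subsequence we then have $G_n^+(\delta_nn)\ge cn$ for some $\delta_n\to0$. We truncate at level $2$; on the events considered below, no site is visited $2n$ times, so this makes no difference. Let $\tau$ be the time for $I^+$ to go from $1$ to $[\delta_nn/2,\infty)$. By Lemma~\ref{exit}, $\E\tau\ge2x_0n$ for some $x_0>0$. By monotonicity the mean of $\tau$ is largest from the state $1$, so $\E\tau^2\le2(\E\tau)^2$. The Paley--Zygmund inequality shows that the event
$$F_n=\big\{I_{y,[x_0n]}(1)\le\delta_nn\ \text{ for all }1\le y\le[x_0n]\big\}$$
has probability at least $1/8$.

Along a further subsequence, the rescaled chain $I^-$ started from $1$ converges to a continuous process $V$. If $V\equiv0$ a.s., then on $F_n$, with high probability, the walk leaves $(-[x_0n],[x_0n])$ in $o(n^2)$ steps, by \eqref{top}. This contradicts tightness.

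Otherwise there are $x_1,r>0$ such that the event $\{V_{x_1}>r,\ \sup_{[0,x_1]}V<1\}$ has positive probability. With probability bounded below, the inward chain from $-[x_1n]$ behaves in this way and, independently, $F_n$ occurs. The walk then needs at most $\delta_nn$ excursions to the right in order to reach $[x_0n]$, and at least $rn/2$ excursions to the left in order to reach $-[x_1n]$. So with high probability it reaches $[x_0n]$ first. It does so within $\kO(n^2)$ steps, of which only $o(n^2)$ are spent on the positive half-line. Its last passage from $0$ to $[x_0n]$ thus takes $o(n^2)$ steps. This again contradicts tightness, because the jumps of $X^{(n)}$ have size $1/n$. \qed

\section{Proof of Theorem \ref{main}}\label{secmain}
\subsection{Convergence}\label{secsweep}
Assume (H), (T) and (C). Proposition~\ref{lines} provides the admissible parameter $\pi$. By Lemma~\ref{trunc} we may suppose that $\eps(n)\in\kE_K$; the general limit is then obtained by letting the truncation level tend to infinity.

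Fix $\Lambda$. The order of the times $T(y,k)$ can be read from the inward chains. By \eqref{RK}, if $1\le y\le z$, then $T(y,j)\le T(z,k)$ if and only if $j\le I_{y,z}(k)$, and symmetrically on the left. If $y<0<z$, then $T(z,k)<T(y,j)$ if and only if, at the origin, the $I_{1,z}(k)$-th $+1$ precedes the $I_{-1,y}(j)$-th $-1$.

For $p=(x,\ell)$ with $0<|x|\le\Lambda$ and $\ell\ge0$, put
$$T_n(p)=n^{-2}\,T\big({\rm sgn}(x)\lceil n|x|\rceil,\ \lceil n\ell/2\rceil\vee1\big).$$
Then $\kT/n^2=T_n(\Lambda,0)\wedge T_n(-\Lambda,0)$. Consider the points $(\pm\Lambda,0)$ and finitely many other points, with positive heights and distinct abscissas in $(-\Lambda,\Lambda)\setminus\{0\}$. The inward chains issued from them converge jointly to curves $V_p$, which we index by the abscissa. The curves on opposite sides are independent.

Let $p'=(x',\ell')$. If $x'$ lies between $0$ and $x$, say that $p'\prec p$ when $\ell'<V_p(x')$, and that $p\prec p'$ otherwise. If $xx'<0$, say that $p'\prec p$ when $V_{p'}(0)<V_p(0)$. Ties have probability zero. Indeed the law of $V_p(x')$ has no atom in $(0,\infty)$, and by Lemma~\ref{signs} an atom at $0$ is possible on one side only. Hence the order of the times $T_n(p)$ converges in law to $\prec$, whose law depends only on $\pi$.

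Let $\kB=[-\Lambda,\Lambda]\times[0,R]$, and let $E_n$ be the event that $U_{\kT}<Rn/2-1$ everywhere. By \eqref{top}, $\limsup_n\pp(E_n^c)\to0$ as $R\to\infty$. Up to time $t$ the walk makes $(t+|X(t)|)/2$ steps away from the origin, and each of them corresponds to a cell of area $2/n^2$ in the half-plane. So on $E_n$, whenever $T_n(p)\le\kT/n^2$,
\begin{equation}\label{area}
T_n(p)={\rm Leb}\{p'\in\kB:T_n(p')\le T_n(p)\}+\kO(1/n).
\end{equation}
Let $f$ be continuous with compact support. By \eqref{area} and tightness, on $E_n$,
\begin{equation}\label{occ}
\int_0^{\kT/n^2}f(t,X^{(n)}(t))\,dt=\int_{\kB}f(T_n(p),x)\,1_{\{T_n(p)\le\kT/n^2\}}\,dp+o(1)
\end{equation}
in probability.

Now sample independent uniform points $p_1,\dots,p_N$ in $\kB$, and replace the integrals over $\kB$ in \eqref{area} and \eqref{occ} by empirical means. The resulting error tends to $0$ in probability as $N\to\infty$, uniformly in large $n$. The approximation depends only on the $p_i$ and on the order of the times $T_n(p_i)$, $T_n(\pm\Lambda,0)$. It therefore converges in law as $n\to\infty$, to a limit which depends only on $\pi$.

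Let $N$, then $R$, then $\Lambda$ tend to infinity, using Lemma~\ref{trunc}(i). We find that for any limit point $Y$ of $X^{(n)}$, the joint law of the variables $\int f(t,Y_t)\,dt$ is determined by $\pi$. These variables determine a continuous path. So $X^{(n)}$ converges, and the law of the limit $Y^\pi$ depends only on $\pi$.

\subsection{The law determines the parameter}
\begin{lem}\label{profile}
Let $V^+$ and $V^-$ be independent and start from $0$. For $x,x'>0$ outside a countable set, stop $Y^\pi$ when it leaves $(-x',x)$. The exit point, together with the occupation density $L$ between $0$ and this point, has the following law. If $V_x^+<V^-_{x'}$, the exit is at $x$ and $L^y=V^+_{x-y}$ for $0<y<x$. Otherwise it is at $-x'$ and $L^{-y}=V^-_{x'-y}$ for $0<y<x'$.
\end{lem}

\begin{proof}
For $x,x'$ outside a countable set, the exit time is an a.s.\ continuous functional of the path. For cookies in $\kE_K$ the claim then follows from \eqref{RK}, from Proposition~\ref{lines} and from the order described above. In general, we let the truncation level $R$ tend to infinity. The truncated diffusions agree with $V^\pm$ until they reach $R$. By Lemma~\ref{trunc}(ii), with probability tending to $1$, truncation does not affect the stopped path, and the curve on the side of the exit stays below $R$. In particular, if one of $V^\pm$ explodes, the exit is on the other side, as stated.
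\end{proof}

Put $\zeta=V_x^+$ and $\zeta'=V_{x'}^-$. By Lemma~\ref{profile}, the law of $Y^\pi$ determines that of $(\zeta\wedge\zeta',1_{\{\zeta<\zeta'\}})$. The two variables are independent, have no common atom, and exceed any level with positive probability. Hence
$$\frac{\pp(\zeta\in d\ell)}{\pp(\zeta\ge\ell)}=\frac{\pp(\zeta\in d\ell,\ \zeta<\zeta')}{\pp(\zeta\wedge\zeta'\ge\ell)} .$$
This determines the law of $\zeta$, and likewise that of $\zeta'$. The law of $V^+|_{[0,x]}$ restricted to $\{\zeta<\zeta'\}$ is also known. Its density with respect to the unrestricted law is the known function $\ell\mapsto\pp(\zeta'>\ell)$, evaluated at $V_x^+$, and this function is positive on $[0,\infty)$. So we recover the law of $V^+$ up to explosion, and in the same way that of $V^-$. The quadratic variation of these diffusions gives $a$, their drift gives $h$, and their mean passage times $g^\pm(1)$ give $\kappa^\pm$.

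Suppose now that $X^{(n)}$ converges. Then (T) holds by Theorem~\ref{tight}. Every subsequence has a further subsequence satisfying (C), and by the above its parameter is always the same. So (C) holds.

\subsection{Every admissible parameter occurs}
Let $\pi$ be admissible. By Lemma~\ref{signs} and symmetry, we may assume $\kappa^-=0$. We first approximate $\pi$ by parameters $(a_\eta,h_\eta,0,0)$ with $(a_\eta',h_\eta)=(1,0)$ near $0$. For small $\eta$ and some $\eta'\le\eta$, let
$$(a_\eta',h_\eta)=(1,0)\text{ on }[0,\eta'),\qquad(1,2)\text{ on }[\eta',\eta),\qquad(a',h)\text{ on }[\eta,\infty).$$
On $[\eta,1]$ we have $a_\eta=a+\kO(\eta)$, so $\rho_\eta^\pm(y)=\rho^\pm(y)e^{\kO(\eta/y)}$, and this function does not depend on $\eta'$. On $[0,\eta]$ we have $\rho^+_\eta(y)=\rho_\eta^+(\eta)\,\eta^2/(y\vee\eta')^2$. We choose $\eta'$ so that $2\eta\rho_\eta^+(\eta)(\eta/\eta'-1)=\kappa^+$. Then
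$$\mu_\eta^+[0,\eta]=\kappa^++\eta\rho^+_\eta(\eta),\qquad g_\eta^+(\eta)\le\eta+\frac{\kappa^+}{\rho_\eta^+(\eta)}\le Cg^+(\eta).$$
Since $\rho_\eta^-$ is nondecreasing on $[0,\eta]$, we also have $\mu^-_\eta[0,\eta]\le\eta\rho_\eta^-(\eta)$ and $g_\eta^-(\eta)\le\eta$. Finally $\eta\rho_\eta^\pm(\eta)\le C\mu^\pm[\eta/2,\eta]$. Dominated convergence on $[\eta,1]$ now gives $g_\eta^\pm\to g^\pm$ on $[0,1]$.

By mollification we may further assume that $h_\eta$ and $\sigma_\eta=\sqrt{1-a_\eta'}$ are smooth and vanish near $0$. Their local bounds can be taken independent of $\eta$, and smaller than $1$ for $\sigma_\eta$. For fixed $\eta$, consider the cookies
$$\eps_i(n)=(-1)^i\sigma_\eta(i/n)+h_\eta(i/n)-h_\eta((i-1)/n),$$
set to $0$ whenever this value is not in $(-1,1)$. They satisfy (H) with bounds independent of $\eta$, and they vanish for $i/n$ small. Moreover $a_n\to a_\eta$, $h_n\to h_\eta$ weakly, and $G_n^\pm(n\ell)/n\to g_\eta^\pm(\ell)$.

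Letting $\eta=\eta_n$ tend to $0$ slowly, we obtain cookies which satisfy (H) and tend to $0$ for each $i$, with $a_n\to a$, $h_n\to h$ weakly, and $G_n^\pm(n\ell)/n\to g^\pm(\ell)$ for rational $\ell\le1$. So (T) holds, and by Proposition~\ref{explicit}(i), (C) holds with the parameter $\pi$. \qed

\section{Proofs of Proposition \ref{equation} and of the corollaries}\label{seccor}
\subsection{Proof of Proposition \ref{equation}}
Take cookies with parameter $\pi$. By Lemma~\ref{trunc} we may assume that they lie in $\kE_K$. Let $\ell_t(y)$ be the number of departures from $y$ up to time $t$. Then
\begin{equation}\label{doob}
X(t)=\kM(t)+\sum_yD_{\ell_t(y)},
\end{equation}
where $\kM$ is a martingale with bracket $\sum_yA_{\ell_t(y)}$. Since $a(\ell)=\ell$, this bracket is $t+o(n^2)$ up to time $\kT$. Along a subsequence, $X^{(n)}$ and the rescaled $\kM$ converge jointly to $(Y,B)$, where $B$ is a Brownian motion in the joint filtration.

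Let $p=(x,\ell)$ be uniform in $\kB$ and independent of the walk, and evaluate \eqref{doob} at $t=n^2T_n(p)$. Say $x>0$. Up to a single site, $U_t$ consists of an inward chain between $xn$ and $0$, an outward chain to the right of $xn$, and an outward chain to the left of $0$. Recall that $b(m)=\iota+\E D_{N(m)}$. Along these three chains, the conditional mean of $D_{\ell_t(y)}$ given the previous steps is therefore $1-b$, $b$ and $-b$ respectively, where $b$ is the drift of the chain in question at its current state. The deviations from these means are bounded martingale increments, so their sum is $o(n)$.

Here $\beta/2$ equals $1-h$, $h$ and $-h$ respectively. By Lemma~\ref{semi}, along a further subsequence the three chains converge to a continuous profile $L$, and
$$\frac1n\sum_yD_{\ell_t(y)}\longrightarrow\int_{\{L>0\}}h(L^y)\,dy+\int_0^x1_{\{L^y=0\}}\,dy .$$
On the event $t\le\kT$, $L$ is the occupation density of $Y$ at the limit of the times $T_n(p)$, and \eqref{eq} holds at that time. The case $x<0$ is symmetric. By \eqref{area}, given the walk and on $E_n$, the law of $T_n(p)$ restricted to $[0,\kT/n^2]$ is asymptotically a constant multiple of the Lebesgue measure. Letting $R$ and $\Lambda$ tend to infinity, we get \eqref{eq} for almost every $t$.

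The diffusion $V^\pm$ started from $0$ spends zero time at $0$ if $\kappa^\pm=0$, and positive time otherwise. The last assertions follow from Lemma~\ref{profile}, applied to a countable dense set of pairs $(x,x')$, and from the monotonicity in time of the occupation measure. \qed

\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}}
In all the cases considered, (H) holds and $\sum_{i\le Rn}\eps_i(n)^2$ is bounded for each $R$. So $a_n(\ell)\to\ell$, and $\rho_k^\pm\asymp\exp(\mp\sum_{i\le k}D_i/i)$ for $k\le n$. Suppose that for some $\alpha<1$ and $\delta_0>0$,
\begin{equation}\label{small}
|D_{n,i}|\le\alpha\qquad\text{for }i\le\delta_0n\text{ and large }n .
\end{equation}
Then $\rho_i^\pm/\rho_k^\pm\le C(k/i)^\alpha$ for $i\le k\le n$. This gives $G_n^\pm(\delta n)\le C\delta n$, as well as \eqref{ui}. So (T) holds, and $\kappa^\pm=0$ along every subsequence satisfying (C). By Theorem~\ref{main}, $X^{(n)}$ then converges if and only if $h_n$ converges weakly.

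In Corollary~\ref{cor1}, \eqref{small} holds, and part (ii) follows from Proposition~\ref{equation}. The equation extends to all $t$ because $h$ is continuous with $h(0)=0$, and $t\mapsto L_t$ is increasing and continuous in $L^1$. In part (i), the weak convergence of $h_n$ is equivalent to the stated condition, and $h=\int_0^\cdot\varphi$ is Lipschitz. By \eqref{eq}, the increment of $Y-B$ between $s$ and $t$ is at most $\|\varphi\|_\infty\int|L_t^x-L_s^x|\,dx=\|\varphi\|_\infty|t-s|$ in absolute value. So $Y$ is a Brownian motion with bounded drift, and it has jointly continuous local times. The extended occupation times formula \cite[Chapter VI]{RY} gives $\int h(L_t^x)\,dx=\int_0^t\varphi(L_s^{Y_s})\,ds$. This is \eqref{ebm}, whose solution is unique in law by Girsanov's theorem \cite{NRW}.

In Corollary~\ref{cor2}, the weak convergence of $h_n$ is the vague convergence of the measures, and $h(\ell)=\lambda[0,\ell]$. If $\lambda(\{0\})<1$, then \eqref{small} holds, and the equation follows from Proposition~\ref{equation}. If $\lambda(\{0\})\ge1$, then $\rho^+(\ell)\ge1/\ell$ on $(0,1]$. No admissible parameter has this $h$, so the walks do not converge. \qed

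\begin{rem}\label{remH}
Theorem~\ref{main} is false without the bound on the partial sums. Take $a(\ell)=\ell$, $\kappa^\pm=0$ and
$$h^{(j)}=j^2\big(1_{(2,2+1/j]}-1_{(2+1/j,2+2/j]}\big).$$
Then $\int_0^\ell h^{(j)}\to0$ for every $\ell$, and nothing depends on $j$ below level $2$. But the scale measure of $[2,3]$ for $V^+$ tends to infinity, so the probability that $V^+$ goes from $0$ to $3$ before time $1$ tends to $0$. By Lemma~\ref{profile}, the corresponding processes do not converge to Brownian motion. A diagonal sequence of cookies therefore satisfies (T) and (C) with the parameter of Brownian motion, without converging to it. Describing the limits when the partial sums are unbounded remains an open problem.
\end{rem}

\end{document}
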